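# EFFICIENT SEMIPARAMETRIC DRIFT ESTIMATION FOR ERGODIC DIFFUSIONS UNDER A NECESSARY AND SUFFICIENT SAMPLING CONDITION

Claude

*Autonomous unpublished manuscript*

We study a discretely observed scalar ergodic diffusion with a parametric drift and an unknown diffusion coefficient. Nishiyama (2009) obtained an efficient estimator of the drift when the mesh is of smaller order than the reciprocal of the time horizon, and the diffusion coefficient lies in a Lipschitz class with a finite entropy integral. We remove both restrictions. The diffusion coefficient need only be measurable, with lower and growth bounds, and the mesh may tend to zero arbitrarily slowly. More precisely, the information bound for continuous observation is attainable if and only if, for every $\varepsilon>0$, the gaps longer than $\varepsilon$ occupy a vanishing fraction of the observation period. This condition is necessary even when the diffusion coefficient is known.

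**1. Introduction.** Let $X$ be an ergodic diffusion on $\mathbb R$ with invariant law $\mu$, given by

$$dX_t=S(X_t;\theta_0)\,dt+\sigma(X_t)\,dW_t. \tag{1}$$

The parameter of interest is $\theta_0\in\Theta\subset\mathbb R^d$, and the function $\sigma>0$ is unknown. We observe $X$ at nonrandom times $0=t_0^n<\dots<t_n^n=T$, where $T=T_n\to\infty$. Put $\Delta_i^n=t_i^n-t_{i-1}^n$ and $\Delta_n=\max_i\Delta_i^n$.

If the whole path is observed and $\sigma$ is known, the model is locally asymptotically normal, with central sequence and Fisher information

$$Z_n=\frac1{\sqrt T}\int_0^T\frac{\dot S(X_t;\theta_0)}{\sigma(X_t)}\,dW_t,\qquad I=\int\frac{\dot S(x;\theta_0)\dot S(x;\theta_0)^\top}{\sigma^2(x)}\,\mu(dx).$$

Here $\dot S$ is the gradient in $\theta$; see Kutoyants (2004). We call an estimator *efficient* if

$$\sqrt T(\hat\theta_n-\theta_0)=I^{-1}Z_n+o_P(1). \tag{2}$$

This is the usual characterization of regular estimators with limit law $\mathcal N(0,I^{-1})$; see Le Cam and Yang (2000).

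Theorem 4.3 of Nishiyama (2009) attains this limit law with a $Z$-estimator based on the Euler scheme. It assumes that $T\Delta_n\to0$, that $\sigma^2$ is Lipschitz and ranges over a given class with a finite entropy integral, and that a consistent estimator of $\sigma^2$ is available. We construct an estimator that needs none of these assumptions, and we prove that an efficient estimator exists *if and only if*

$$\gamma_n:=\frac1T\sum_{i=1}^n\Delta_i^n\min(\Delta_i^n,1)\to0. \tag{3}$$

Since $\gamma_n\le\Delta_n$, every design with $\Delta_n\to0$ is covered.

For a smooth, *finite-dimensional* model of $\sigma$, rate conditions are well understood. Kessler (1997) allows $n\Delta_n^p\to0$ for a given $p$. Gobet (2002) proves local asymptotic normality without a rate condition, and Sørensen (2024) shows that exact martingale estimating functions can be efficient without one. Nguyen (2026) treats the multivariate maximum likelihood estimator under polynomial decay of the mesh. For the semiparametric model (1), Kristensen (2010) obtains a $\sqrt n$-consistent pseudo-likelihood estimator at a fixed sampling step, which is a regime where (2) is impossible. We know of no earlier proof of (2) for a general drift, an infinite-dimensional nuisance parameter and an arbitrarily slowly vanishing mesh.

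A different estimating function is needed for this. If $S(x;\theta)=-\theta x$, $\sigma$ is constant and the design is equidistant, the Euler estimator is centered at $(1-e^{-\theta_0\Delta_n})/\Delta_n$, so it fails unless $T\Delta_n^2\to0$. We use instead the exact conditional mean, as in Bibby and Sørensen (1995). This mean depends on $\sigma$, which we fit through the stationarity equation, following the idea of Aït-Sahalia (1996) and Kristensen (2010). The fitted function $2/\sigma^2$ has an error of order about $T^{-1/2}$ in a weak norm, however rough $\sigma$ is. Our main step is to show that, over a time step $\delta$, the conditional mean responds to such an error with a factor of about $\delta^{5/4}$. It responds to the drift with a factor $\delta$. The nuisance error is therefore negligible as soon as $\delta\to0$.

The results are pointwise in $(\theta_0,\sigma)$. We do not address computation, nor the optimal variance when (3) fails.

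Section 2 contains the stability theorem for the conditional mean. Section 3 gives bounds for the empirical measure that require no mixing rate. Section 4 constructs the estimator and proves both directions of the characterization.

We write $\langle x\rangle=(1+x^2)^{1/2}$, $\mu(f)=\int f\,d\mu$ and $\|f\|_{\rm Lip}=|f(0)|+\operatorname{Lip}(f)$. The norms of $L^2(dx)$ and $L^2(\mu)$ are $\|\cdot\|_2$ and $\|\cdot\|_\mu$, and $\|f\|_w=\|f/\langle\cdot\rangle\|_2$. Primes denote derivatives in space. Constants $C$ may depend on the model and on fixed exponents. For $R\ge1$, the symbol $C_R$ denotes a constant of the form $Ce^{CR^2}$. Both may change from line to line.

**2. Stability of the conditional mean.** In Sections 2 and 3, $X$ has generator $Lf=f''/h_0+bf'$, so that $h_0=2/\sigma^2$. We assume that $X$ is positive recurrent, that $h_0$ is Borel, and that for some $K\ge1$

$$\|b\|_{\rm Lip}\le K,\qquad K^{-1}\langle x\rangle^{-2}\le h_0(x)\le K,\qquad \mu(\langle\cdot\rangle^2)<\infty. \tag{4}$$

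We use the following classical facts; see Karatzas and Shreve (1991, Section 5.5), Itô and McKean (1965, Section 4.11) and Chen and Fukushima (2012). The process is unique in law, nonexplosive and strong Markov, and it satisfies the ergodic theorem. For $k\ge1$,

$$E_x|X_t-x|^k\le C\langle x\rangle^kt^{k/2},\qquad t\le1. \tag{5}$$

The law $\mu$ has density $p=h_0B$, where $B(y)=B(0)\exp\int_0^ybh_0$, and $Lf=(Bf')'/p$. The semigroup $P_t$ is self-adjoint on $L^2(\mu)$. Its Dirichlet form is the closure of $\mathcal E(f)=\int Bf'^2\,dy$ on $C_c^1$. It has a positive, symmetric, jointly continuous density $q_t(x,y)$ with respect to $\mu$.

By (4), both $B$ and $B'=bp$ are integrable. Hence $B$ and $p$ are bounded, and

$$B(y)=\mu(b1_{(-\infty,y]}). \tag{6}$$

Define

$$U(y)=\int_0^y\frac{dz}{B(z)},\qquad V=1+B^2|U|.$$

On $[-R-2,R+2]$, the functions $1/B$, $1/p$, $|U|$ and $V$ are bounded by $C_R$.

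Let $H_R$ be the countable set of continuous, piecewise linear functions $h$ that have finitely many rational knots with rational values, are constant near $\pm\infty$, and satisfy $R^{-1}\langle x\rangle^{-2}\le h(x)\le R$. Let $m_t(x;\tilde b,h)$ be the mean at time $t$ of the diffusion started at $x$ with generator $f''/h+\tilde bf'$.

THEOREM 2.1. *Let $R\ge1$, $0<\delta\le1/2$, $h\in H_R$ and $\|\tilde b\|_{\rm Lip}\le K$. Suppose that*

$$B(h-h_0)=\eta+\sqrt\delta\,\eta'+\xi\quad\text{a.e.}, \tag{7}$$

*where $\eta$ is bounded and locally absolutely continuous. Then, for $|x|\le R$ and $t\le2\delta$,*

$$|m_t(x;b,h_0)-m_t(x;\tilde b,h)-t(b-\tilde b)(x)|\le C_R\delta^{5/4}\bigl(\|\eta\|_w+\|\xi/\sqrt V\|_w+\|b-\tilde b\|_{\rm Lip}\bigr).$$

The proof uses the following bounds on the transition density. The norms in them are taken with respect to Lebesgue measure, because $p$ may be very small in the tails.

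LEMMA 2.2. *Fix $k\ge0$. Let $|x|\le R$ and $v_t=q_t(x,\cdot)$. For $0<t\le1$:*

(i) *$v_t(y)\le C_R\langle y\rangle^{-k}$ whenever $|y|\ge R+1$;*

(ii) *$\|\langle\cdot\rangle^k\sqrt V\,v_t\|_2\le C_Rt^{-1/4}$;*

(iii) *$\int_0^t\|\langle\cdot\rangle^kv_s'\|_2\,ds\le C_Rt^{1/4}$.*

PROOF. For $|z|\le R+2$, the one-dimensional Sobolev inequality gives

$$f(z)^2\le C_R\bigl(\|f\|_\mu^2+\|f\|_\mu\mathcal E(f)^{1/2}\bigr).$$

The spectral theorem gives $\mathcal E(P_tf)\le t^{-1}\|f\|_\mu^2$, so $|P_tf(z)|\le C_Rt^{-1/4}\|f\|_\mu$. By duality and the identity $q_t(z,\cdot)=P_{t/2}q_{t/2}(z,\cdot)$,

$$\|q_t(z,\cdot)\|_\mu\le C_Rt^{-1/4},\qquad \mathcal E(q_t(z,\cdot))\le C_Rt^{-3/2}. \tag{8}$$

(i) Take $z=R+1$ and $f=q_t(z,\cdot)$. Let $J$ be the interval of length $t^{3/2}$ centered at $x$. By (8) and the fourth moment bound in (5),

$$f(x)\le\frac1{|J|}\int_Jf\,dy+|J|^{1/2}\|f'1_J\|_2\le C_Rt^{-3/2}P_z(|X_t-z|\ge\tfrac12)+C_R\le C_R.$$

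This bound is uniform in $t\le1$ and $|x|\le R$. For $y\ge z$, the strong Markov property at the hitting time $\varsigma$ of $z$ therefore gives $q_t(y,x)\le C_RP_y(\varsigma\le1)$.

By (4), $L\langle\cdot\rangle^{-k}\le C\langle\cdot\rangle^{-k}$, so $e^{-Ct}\langle X_t\rangle^{-k}$ is a supermartingale. Optional stopping yields $P_y(\varsigma\le1)\le C\langle z\rangle^k\langle y\rangle^{-k}$. The case $y\le-R-1$ is the same.

(ii) The region $|y|\le R+1$ is covered by (8). Outside it, (i) bounds $\int\langle y\rangle^{2k}v_t^2\,dy$ by $C_R$. Since $B^2/p=B/h_0\le C\langle y\rangle^2$, (i) also gives

$$\int_{|y|>R+1}\langle y\rangle^{2k}v_t^2B^2|U|\,dy\le C_R\int v_t|U|\,d\mu=C_RE_x|U(X_t)|.$$

Put $\ell(y)=\max(-1,\min(y,1))$ and $\Upsilon(y)=\int_0^y\ell/B$. Then $\Upsilon\ge0$, $|U|\le\Upsilon+C$ and $L\Upsilon=\ell'/p\le C$ a.e. The derivative $\Upsilon'$ is locally Lipschitz, so Itô's formula applies. With Fatou's lemma it gives $E_x\Upsilon(X_t)\le\Upsilon(x)+C\le C_R$.

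(iii) We use a Caccioppoli estimate. For $s>0$, the map $s\mapsto v_s$ is continuously differentiable in $L^2(\mu)$ and takes values in the domain of $L$. Thus $h_0\partial_sv_s=v_s''+bh_0v_s'$ a.e. Multiply by $v_s\varphi^2$, where $\varphi\in C_c^1$, and integrate by parts to get

$$\frac d{ds}\int h_0v_s^2\varphi^2+\int v_s'^2\varphi^2\le\int v_s^2(bh_0\varphi-2\varphi')^2.$$

Integrate over $[t/2,t]$, and let $0\le\varphi\uparrow\langle\cdot\rangle^k$ with $|\varphi'|\le C\langle\cdot\rangle^k$. By (ii) with exponent $k+1$,

$$\int_{t/2}^t\|\langle\cdot\rangle^kv_s'\|_2^2\,ds\le C_Rt^{-1/2}.$$

The Cauchy–Schwarz inequality gives $\int_{t/2}^t\|\langle\cdot\rangle^kv_s'\|_2\,ds\le C_Rt^{1/4}$. Replace $t$ by $2^{-j}t$ and sum over $j\ge0$. □

PROOF OF THEOREM 2.1. Let $\tilde X$, $\tilde P_t$ and $\tilde L$ correspond to $(\tilde b,h)$. The equation for $\tilde X$ has Lipschitz coefficients, so solutions driven by the same Brownian motion are ordered. For $y<z$, Gronwall's inequality gives

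$$E|\tilde X_t^z-\tilde X_t^y|=E(\tilde X_t^z-\tilde X_t^y)\le e^{Kt}(z-y).$$

Hence $\operatorname{Lip}(\tilde P_t\tilde b)\le C$ for $t\le1$, *whatever the Lipschitz constant of $h$*.

Put

$$u_t(y)=m_t(y;\tilde b,h)=y+\int_0^t\tilde P_s\tilde b(y)\,ds.$$

Then $|u_t'-1|\le Ct$. By interior parabolic regularity, $u$ is a $C^{1,2}$ solution of $\partial_tu=\tilde Lu$ for $t>0$. That is,

$$u_t''=hr_t,\qquad r_t:=\tilde P_t\tilde b-\tilde bu_t'.$$

Since $1/h\le R\langle\cdot\rangle^2$, we have $E|\tilde X_t^y-y|\le C_R\sqrt t\,\langle y\rangle$. Also $r_t'=(\tilde P_t\tilde b)'-\tilde b'u_t'-\tilde bhr_t$ a.e. Consequently,

$$|r_t(y)|\le C_R\sqrt t\,\langle y\rangle,\qquad |r_t'(y)|\le C_R\langle y\rangle^2. \tag{9}$$

Let $g=b-\tilde b$, so that $(L-\tilde L)u_t=gu_t'+(h-h_0)r_t/h_0$. Itô's formula for $u_{t-s}(X_s)$ yields

$$m_t(x;b,h_0)-u_t(x)=\int_0^tE_x[(gu_{t-s}')(X_s)]\,ds+\int_0^tA_s\,ds,$$

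where $A_s=\int v_sr_{t-s}B(h-h_0)\,dy$. By (5), the first integral differs from $tg(x)$ by at most $C_Rt^{3/2}\|g\|_{\rm Lip}$.

In $A_s$, insert (7) and integrate by parts. The boundary terms vanish by Lemma 2.2(i), and

$$A_s=\int v_sr_{t-s}(\eta+\xi)\,dy-\sqrt\delta\int\eta\,(v_s'r_{t-s}+v_sr_{t-s}')\,dy.$$

By (9), the Cauchy–Schwarz inequality and Lemma 2.2(ii),

$$|A_s|\le C_R\bigl(\sqrt\delta\,s^{-1/4}+\delta\|\langle\cdot\rangle^2v_s'\|_2\bigr)\bigl(\|\eta\|_w+\|\xi/\sqrt V\|_w\bigr).$$

Integrate over $s\le t\le2\delta$ and apply Lemma 2.2(iii). □

**3. Bounds for the sampled empirical measure.** In this section $X$ is stationary. Let $0<\delta\le1/2$, and let $[s_i,s_i+\delta_i]$ be finitely many nonrandom intervals with disjoint interiors and $\delta\le\delta_i\le2\delta$. Put

$$\tau=\sum_i\delta_i,\qquad \hat\mu(g)=\frac1\tau\sum_i\delta_i\,g(X_{s_i}).$$

The next lemma uses the spectral argument of Kipnis and Varadhan (1986). For equidistant sampling, a bound of this type is in Altmeyer and Chorowski (2018).

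LEMMA 3.1. *Let $g\in L^2(\mu)$ and $G(y)=\mu(g1_{(-\infty,y]})$. Then*

$$E\hat\mu(g)^2\le\frac4\tau\Bigl(\int\frac{G^2}B\,dy+\delta\mu(g^2)\Bigr).$$

*If $\tau\to\infty$, then $\hat\mu(g)\to\mu(g)$ in $L^2(P)$. For $g\in L^1(\mu)$, this convergence holds in $L^1(P)$.*

PROOF. Let $\nu$ be the spectral measure of $g$ for $-L$. The points $s_i$ are $\delta$-separated, so

$$\sum_j\delta_je^{-\lambda|s_i-s_j|}\le\frac{4\delta}{1-e^{-\lambda\delta}}\le4(\delta+\lambda^{-1}).$$

It follows that

$$E\hat\mu(g)^2\le\int\min\{1,4\tau^{-1}(\delta+\lambda^{-1})\}\,\nu(d\lambda). \tag{10}$$

Suppose $a=\int G^2/B<\infty$. Then $\mu(gf)^2=(\int Gf')^2\le a\mathcal E(f)$ for $f\in C_c^1$, and the inequality $\mu(gf)^2\le a\mathcal E(f)$ extends to the form domain. Taking $f=(\varepsilon-L)^{-1}g$ gives $\int(\varepsilon+\lambda)^{-1}d\nu\le a$. Let $\varepsilon\downarrow0$ to obtain the first claim.

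If $\mu(g)=0$, ergodicity gives $\nu(\{0\})=0$, and the right side of (10) tends to zero. The $L^1$ statement follows by truncation. □

Under (4) alone, $\hat\mu-\mu$ need not be of order $\tau^{-1/2}$. We compare $\hat\mu$ with a random multiple of $\mu$ instead. Put

$$\hat B(y)=\hat\mu(b1_{(-\infty,y]}),\qquad \kappa=\hat\mu([0,1])/\mu([0,1]).$$

THEOREM 3.2. (i) *If $0\le\phi\le1/\delta$ and $\int\phi\,dy\le1$, then*

$$E\Bigl(\int\phi\hat Bh_0\,dy-\hat\mu(\phi)\Bigr)^2\le C/\tau.$$

(ii) *For every $y$, $E(\hat B(y)-\kappa B(y))^2\le CV(y)/\tau$.*

PROOF. (i) Let $\Phi(x)=\int_x^\infty\phi h_0$, so that $0\le\Phi\le K$. The variable in question is $\hat\mu(g)$ with $g=b\Phi-\phi$. Since $gp=(B\Phi)'$, we have $G=B\Phi$ and $\int G^2/B\le K^2\int B$. Since $p$ is bounded, $\mu(g^2)\le C/\delta$. Apply Lemma 3.1.

(ii) Take $g=b1_{(-\infty,y]}-B(y)1_{[0,1]}/\mu([0,1])$, for which $\mu(g^2)\le C$. Let $F$ be the distribution function of $\mu$ conditioned on $[0,1]$. By (6),

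$$G(z)=B(z)1_{\{z\le y\}}+B(y)\bigl(1_{\{z>y\}}-F(z)\bigr).$$

The last bracket is at most one in absolute value, and vanishes outside the convex hull of $\{0,1,y\}$. Hence

$$\int G^2/B\le2\int B+2B(y)^2(|U(y)|+U(1))\le CV(y),$$

and Lemma 3.1 applies again. □

**4. Efficient estimation for ergodic diffusions.**

4.1. *Regularity conditions.* We return to the model (1). The law of $X_0$ is arbitrary.

C1. $\Theta$ is compact and $\theta_0$ is an interior point. The function $S$ is jointly continuous, and has a jointly continuous gradient $\dot S$ for $\theta$ in the interior of $\Theta$. The norms $\|S(\cdot;\theta)\|_{\rm Lip}$ and $\|\dot S(\cdot;\theta)\|_{\rm Lip}$ are bounded in $\theta$.

C2. $\sigma$ is Borel, and $c\le\sigma^2(x)\le c^{-1}\langle x\rangle^2$ for some unknown $c>0$.

C3. $X$ is positive recurrent and $\int x^2\mu(dx)<\infty$.

C4. $I$ is invertible, and $S(\cdot;\theta)\not\equiv S(\cdot;\theta_0)$ for $\theta\ne\theta_0$.

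REMARK. For interior $\theta_0$, and with $\dot S$ the derivative of $S$, these conditions follow from A1–A6 and A8 of Nishiyama (2009). Taking $\mathbb R$ as the state space loses nothing, since under his Lipschitz and ellipticity assumptions a finite endpoint would be reached. His entropy condition A7 has no counterpart here.

Write $b_\theta=S(\cdot;\theta)$, $b=b_{\theta_0}$ and $h_0=2/\sigma^2$. Choose $K$ so that (4) holds and $\|b_\theta\|_{\rm Lip}\le K$ for all $\theta$. By C1,

$$\|b_\theta-b\|_{\rm Lip}\le C\|\theta-\theta_0\|,\qquad\theta\in\Theta. \tag{11}$$

4.2. *Results.* Assume (3), and set

$$\delta=\max(\gamma_n,1/T)^{1/3},\qquad R=\lceil|\log\delta|^{1/4}\rceil.$$

Then $\delta\to0$, $R\to\infty$, and

$$T^{-1/2}\le\delta^{3/2},\qquad C_R\delta^a\to0\quad\text{for every }a>0. \tag{12}$$

The estimator is built in four steps. Where a step is undefined, the estimator takes an arbitrary value.

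*Step 1: subsampling.* Starting at time $1$, cut $[1,T]$ into closed blocks of length $2\delta$, and drop the incomplete last block. In each block, take the interval from its first to its last observation time, and keep it if its length is at least $\delta$. Call the retained intervals $[s_i,s_i+\delta_i]$, and define $\tau$ and $\hat\mu$ as in Section 3.

*Step 2: the nuisance parameter.* Put $\hat B_\theta(y)=\hat\mu(b_\theta1_{(-\infty,y]})$ and $\phi_y(z)=\delta^{-1/2}e^{(z-y)/\sqrt\delta}1_{\{z\le y\}}$. The smoothed residual of the stationarity equation $Bh_0=p$ is

$$D_{\theta,h}(y)=\int\phi_y\hat B_\theta h\,dz-\hat\mu(\phi_y).$$

Let $\hat h_\theta$ be the first $h$, in a fixed enumeration of $H_R$, for which $\|D_{\theta,h}\|_w$ is within $1/T$ of its infimum over $H_R$. For a weight function $\psi$, define

$$\Psi_n(\theta,\psi)=\frac1\tau\sum_i\psi(X_{s_i})\bigl\{X_{s_i+\delta_i}-m_{\delta_i}(X_{s_i};b_\theta,\hat h_\theta)\bigr\}.$$

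*Step 3: an initial estimator.* Let $\chi_y$ be the indicator of $[-R,R]\cap(-\infty,y]$. Let $\tilde\theta_n$ minimize

$$Q_n(\theta)=\|y\mapsto\Psi_n(\theta,\chi_y)\|_w$$

over the finite set $\Theta_n=\operatorname{int}\Theta\cap T^{-1/2}\mathbb Z^d$.

*Step 4: a one-step correction.* For integers $|j|<R^2$, put $y_j=j/R$ and $e_j(x)=(1-R|x-y_j|)^+$. Define

$$\hat c_j=\frac{\hat\mu(e_j)}{\int e_j\hat B_{\tilde\theta_n}dy},\qquad \hat\psi_n=\frac12\sum_j\hat c_j\dot S(y_j;\tilde\theta_n)e_j,\qquad \hat I_n=\hat\mu\bigl(\hat\psi_n\dot S(\cdot;\tilde\theta_n)^\top\bigr).$$

The estimator is

$$\hat\theta_n=\tilde\theta_n+\hat I_n^{-1}\Psi_n(\tilde\theta_n,\hat\psi_n).$$

Let $M_n(\psi)$ be the martingale sum obtained from $\Psi_n(\theta,\psi)$ by replacing $(b_\theta,\hat h_\theta)$ with $(b,h_0)$. The next two lemmas assume C1–C4, (3) and stationarity of $X$.

LEMMA 4.1. *There are random variables $Y_n=O_P(1)$ such that, with probability tending to one,*

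$$|\Psi_n(\theta,\psi)-M_n(\psi)-\hat\mu(\psi(b-b_\theta))|\le Y_n\delta^{1/5}\|\psi\|_\infty\bigl(T^{-1/2}+\|\theta-\theta_0\|\bigr)$$

*simultaneously for all $\theta\in\Theta$ and all bounded $\psi$ vanishing outside $[-R,R]$.*

LEMMA 4.2. *The initial estimator satisfies $\tilde\theta_n-\theta_0=O_P(T^{-1/2})$.*

These lemmas lead to the main theorem.

THEOREM 4.3. *Assume C1–C4, $T\to\infty$ and $\gamma_n\to0$. For every initial law, $\hat\theta_n$ satisfies (2), and $\hat I_n\to I$ in probability. In particular,*

$$\sqrt T(\hat\theta_n-\theta_0)\xrightarrow{d}\mathcal N(0,I^{-1}).$$

The sampling condition cannot be weakened.

THEOREM 4.4. *Assume C1–C4 and $T\to\infty$. If some sequence of measurable functions of $(X_{t_0^n},\dots,X_{t_n^n})$ satisfies (2), then $\gamma_n\to0$. This holds even if the functions are allowed to depend on $\sigma$.*

4.3. *Proofs.* We first check that $\tau/T\to1$. A point of a block that is not between its first and last observation times lies in a gap containing an endpoint of that block. Gaps longer than $\delta^2$ have total length at most $T\gamma_n/\delta^2\le T\delta$. At most $T/(2\delta)+1$ other gaps contain a block endpoint, and their total length is $O(T\delta)$. The points in question therefore have measure $O(T\delta)$. They fill at least half of each discarded block, so $T-\tau=O(T\delta+1)$.

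By Lemma 3.1, $\kappa\to1$ in probability. By (5) and orthogonality of martingale differences, in the stationary case

$$EM_n(\psi)^2\le C\|\psi\|_\infty^2/T\qquad\text{for nonrandom scalar }\psi. \tag{13}$$

PROOF OF LEMMA 4.1. Put $\varepsilon_\theta=T^{-1/2}+\|\theta-\theta_0\|$. All stochastic orders in this proof are uniform in $\theta$. By (11),

$$\|\hat B_\theta-\hat B\|_\infty\le C\hat\mu(\langle\cdot\rangle)\|\theta-\theta_0\|. \tag{14}$$

Theorem 3.2(i) gives $E\|D_{\theta_0,h_0}\|_w^2\le C/T$. Hence $\|D_{\theta,h_0}\|_w=O_P(\varepsilon_\theta)$.

For large $R$, the function $h_0$ is an a.e. limit of elements of $H_R$. To see this, take local averages of $h_0$, approximate them by rational polygons on growing compact intervals, and extend by constants. Dominated convergence then gives

$$\|D_{\theta,\hat h_\theta}\|_w\le\|D_{\theta,h_0}\|_w+1/T=O_P(\varepsilon_\theta).$$

On the event $\kappa\ge1/2$, define

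$$\eta=\kappa^{-1}(D_{\theta,\hat h_\theta}-D_{\theta,h_0}),\qquad \xi=(B-\kappa^{-1}\hat B_\theta)(\hat h_\theta-h_0).$$

The function $\eta(y)=\kappa^{-1}\int\phi_y\hat B_\theta(\hat h_\theta-h_0)\,dz$ is bounded and Lipschitz, and

$$\eta+\sqrt\delta\,\eta'=\kappa^{-1}\hat B_\theta(\hat h_\theta-h_0)\quad\text{a.e.}$$

Thus (7) holds with $h=\hat h_\theta$. We have $\|\eta\|_w=O_P(\varepsilon_\theta)$. Theorem 3.2(ii) and (14) give $\|\xi/\sqrt V\|_w=O_P(R\varepsilon_\theta)$.

Theorem 2.1 is a deterministic statement, so it applies to each realization of $\hat h_\theta$. There are at most $\tau/\delta$ intervals. By (11), the error to be bounded is therefore at most $C_R\delta^{1/4}\|\psi\|_\infty O_P(\varepsilon_\theta)$. Now use (12). □

PROOF OF LEMMA 4.2. Let $\mathcal G$ be the closure of $\{(b_\theta-b)/\|\theta-\theta_0\|:\theta\ne\theta_0\}$ in the norm $\sup_x|g(x)|/\langle x\rangle^2$. It is compact by (11) and the Arzelà–Ascoli theorem. Taking the closure adds only functions $u^\top\dot S(\cdot;\theta_0)$ with $\|u\|=1$, so $0\notin\mathcal G$ by C4.

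Put $\Gamma g(y)=\mu(g1_{(-\infty,y]})$ and $\hat\Gamma g(y)=\hat\mu(g\chi_y)$. These linear maps are bounded from the above norm to $\|\cdot\|_w$, with operator norms $O(1)$ and $O_P(1)$. Since $p>0$, the map $\Gamma$ is injective on continuous functions. Hence $2c_0:=\inf_{\mathcal G}\|\Gamma g\|_w>0$.

For fixed $g\in\mathcal G$, Lemma 3.1 and $R\to\infty$ give $E(\hat\Gamma g(y)-\Gamma g(y))^2\to0$, boundedly in $y$. Thus $\|\hat\Gamma g-\Gamma g\|_w\to0$ in probability. By compactness, the convergence is uniform over $\mathcal G$.

By (13), $\|y\mapsto M_n(\chi_y)\|_w=O_P(T^{-1/2})$. Lemma 4.1 now gives, uniformly in $\theta$ and with probability tending to one,

$$c_0\|\theta-\theta_0\|-O_P(T^{-1/2})\le Q_n(\theta)\le O_P(T^{-1/2}+\|\theta-\theta_0\|).$$

Compare $\tilde\theta_n$ with a point of $\Theta_n$ nearest to $\theta_0$. □

PROOF OF THEOREM 4.3. The estimator uses only observations at times $t\ge1$. The part of $Z_n$ over $[0,1]$ is negligible, and the rest is a functional of $(X_t)_{t\ge1}$. The law of this process is absolutely continuous with respect to its stationary law. We may therefore assume stationarity when proving convergence in probability.

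Next we use Le Cam's discretization device. For each $A$, the number of points of $\Theta_n$ within $AT^{-1/2}$ of $\theta_0$ is bounded. By Lemma 4.2, we may replace $\tilde\theta_n$ throughout Step 4 by an arbitrary nonrandom sequence $\theta_n=\theta_0+O(T^{-1/2})$ in $\Theta_n$. Define

$$c_j=\frac{\mu(e_j)}{\int e_jB},\qquad \psi_n=\frac12\sum_jc_j\dot S(y_j;\theta_n)e_j,\qquad \psi_0=\frac12h_0\dot S(\cdot;\theta_0).$$

Each $c_j$ is a weighted local average of $h_0$, so $0\le c_j\le K$. Hence $\|\psi_n\|_\infty\le CR$ and $\operatorname{Lip}(\psi_n)\le CR^2$.

*(a) The nonrandom weight.* The functions $\psi_n$ are bounded on compact sets, uniformly in $n$, and converge to $\psi_0$ at every Lebesgue point of $h_0$. Since $\sum_je_j\le1$ and $c_j^2\int e_jB\le K\mu(e_j)$, Jensen's inequality gives

$$\int_{|x|>A}\|\psi_n\|^2B\,dx\le C\sum_{|y_j|>A-1}\langle y_j\rangle^2\mu(e_j)\le C\int_{|x|>A-2}\langle x\rangle^2\,d\mu.$$

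The right side tends to zero as $A\to\infty$. As $\sigma^2p=2B$, we conclude that

$$\mu(\sigma^2\|\psi_n-\psi_0\|^2)\to0. \tag{15}$$

*(b) The estimated weight.* Theorem 3.2(ii) and (14) show that the integrals of $|\hat B-\kappa B|$ and $|\hat B_{\theta_n}-\kappa B|$ over $[-R,R]$ are $O_P(C_RT^{-1/2})$. Combine this with Theorem 3.2(i) for $\phi=e_j$ to get

$$\sum_j\Bigl\{|\hat\mu(e_j)-\kappa\mu(e_j)|+\Bigl|\int e_j(\hat B_{\theta_n}-\kappa B)\Bigr|\Bigr\}=O_P(C_RT^{-1/2}).$$

Since $\int e_jB\ge1/C_R$, (12) gives $\max_j|\hat c_j-c_j|=O_P(C_RT^{-1/2})$. Applying (13) to each $e_j$, we obtain

$$\|\hat\psi_n-\psi_n\|_\infty=o_P(1),\qquad M_n(\hat\psi_n-\psi_n)=O_P(C_R/T)=o_P(T^{-1/2}). \tag{16}$$

*(c) Linearization.* Let $g_n$ be nonrandom, with $\|g_n(x)\|\le C\langle x\rangle$ and $g_n\to\dot S(\cdot;\theta_0)$ pointwise. By (15) and C2, $\psi_ng_n^\top\to\psi_0\dot S(\cdot;\theta_0)^\top$ in $L^1(\mu)$. Stationarity, Lemma 3.1 and (16) then give $\hat\mu(\hat\psi_ng_n^\top)\to I$ in probability.

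Taking $g_n=\dot S(\cdot;\theta_n)$ shows that $\hat I_n\to I$. Now take $g_n=\int_0^1\dot S(\cdot;\theta_0+s(\theta_n-\theta_0))\,ds$. Lemma 4.1, (16) and $R\delta^{1/5}\to0$ give

$$\Psi_n(\theta_n,\hat\psi_n)=M_n(\psi_n)-I(\theta_n-\theta_0)+o_P(T^{-1/2}). \tag{17}$$

*(d) The martingale term.* Let $(\mathcal F_t)$ be the filtration of $X$. We have

$$\tau M_n(\psi_n)=\sum_i\psi_n(X_{s_i})\int_{s_i}^{s_i+\delta_i}\sigma(X_t)\,dW_t+\sum_i\psi_n(X_{s_i})\zeta_i,$$

where $\zeta_i=\int_{s_i}^{s_i+\delta_i}\{b(X_t)-E[b(X_t)\mid\mathcal F_{s_i}]\}\,dt$. The $\zeta_i$ are martingale differences, and $E\zeta_i^2\le C\delta^3$ by (5). The second sum therefore has second moment $O(R^2\delta^2T)=o(T)$.

By the Itô isometry, the mean square distance between the first sum and $\sqrt TZ_n$ is at most

$$\tau\sup_{t\le2\delta}E\bigl[\|\psi_n(X_0)-\psi_0(X_t)\|^2\sigma^2(X_t)\bigr]+(T-\tau)\operatorname{tr}I. \tag{18}$$

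The function $\psi_n$ vanishes outside $[-R,R]$. By reversibility and (5), for $t\le2\delta$,

$$\begin{aligned}
&E\bigl[\|\psi_n(X_0)-\psi_n(X_t)\|^2\sigma^2(X_t)\bigr]\\
&\qquad\le CR^4E\bigl[|X_t-X_0|^2(\langle X_0\rangle^2+\langle X_t\rangle^2);\,|X_0|\le R\bigr]\le C_R\delta.
\end{aligned}$$

Together with (15), this shows that (18) is $o(T)$. Hence $\sqrt TM_n(\psi_n)=Z_n+o_P(1)$.

Substituting this and (17) into the definition of $\hat\theta_n$ proves (2). The ergodic theorem and the martingale central limit theorem give $Z_n\xrightarrow{d}\mathcal N(0,I)$ under every initial law. □

PROOF OF THEOREM 4.4. Suppose first that $X$ is stationary. Let $N_t$ be the first coordinate of $\int_0^t\dot S(X_s;\theta_0)\sigma(X_s)^{-1}dW_s$, and put

$$\Lambda(t)=E\bigl(N_t-E[N_t\mid X_0,X_t]\bigr)^2.$$

The increment of $N$ over an interval is a functional of the path of $X$ on that interval. Given $X$ at times $0=u_0<\dots<u_k$, the intervening paths are independent, and the law of each depends only on its endpoints. Therefore

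$$E\bigl(N_{u_k}-E[N_{u_k}\mid X_{u_0},\dots,X_{u_k}]\bigr)^2=\sum_{i=1}^k\Lambda(u_i-u_{i-1}). \tag{19}$$

Conditioning on more variables reduces the error. Hence $\Lambda$ is superadditive, and so nondecreasing.

We claim that $\Lambda$ is strictly positive on $(0,\infty)$. Suppose that $\Lambda(2t)=0$. Then $N_t=f_1(X_0,X_t)$ and $N_{2t}=f_2(X_0,X_{2t})$ for measurable $f_1,f_2$. Since $q_t>0$,

$$f_1(x,y)+f_1(y,z)=f_2(x,z)\qquad\text{for a.e. }(x,y,z).$$

Fixing a suitable $z$ gives $f_1(x,y)=\alpha(x)+\beta(y)$ a.e. Substituting back shows that $\alpha+\beta$ is a.e. equal to a constant $a$. Thus

$$N_{kt}-ka=\beta(X_{kt})-\beta(X_0),\qquad k\ge1.$$

The right side is tight by stationarity. This contradicts the convergence of $N_{kt}/\sqrt{kt}$ to the nondegenerate law $\mathcal N(0,I_{11})$, and proves the claim. Superadditivity now yields

$$\Lambda(t)\ge\frac{\Lambda(\varepsilon)}{2\varepsilon}\,t>0,\qquad t\ge\varepsilon>0. \tag{20}$$

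If (2) holds, then $N_T/\sqrt T$ is approximated in probability by functions of the data. Its squares are uniformly integrable, because it converges in law to $\mathcal N(0,I_{11})$ and has second moment $I_{11}$. Truncating the approximating functions shows that its $L^2$ distance from the space of functions of the data tends to zero. By (19), $T^{-1}\sum_i\Lambda(\Delta_i^n)\to0$. By (20),

$$\frac1T\sum_i\Delta_i^n1_{\{\Delta_i^n\ge\varepsilon\}}\to0\qquad\text{for every }\varepsilon>0,$$

which is equivalent to (3).

For a general initial law, let $f>0$ be the density of $X_1$ with respect to $\mu$, and put $dP'=f(X_1)^{-1}dP$. Under $P'$, the expansion (2) still holds. Moreover, $(X_t)_{t\ge1}$ is stationary and conditionally independent of $\mathcal F_1$ given $X_1$. Add $\mathcal F_1$ to the data, and apply the preceding argument to $N_T-N_1$ and the partition induced on $[1,T]$. Passing to this partition changes $T\gamma_n$ by $O(1)$, so again $\gamma_n\to0$. □
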